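# The period of Bloch oscillations of a wide Bose–Einstein condensate, before and after dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bloch oscillations of a condensate in a tilted optical lattice, described by the discrete nonlinear Schrödinger equation. We prove that a wide wavepacket keeps its density profile for any fixed number of dephasing times, provided that its peak mean-field energy is below one quarter of the potential drop between adjacent wells. This holds for every smooth band and for both signs of the interaction. For the nearest-neighbor model we deduce a formula, with an error bound, for the period measured between two maxima of the centroid. For width $\sigma$ and nonlinearity $\eta$, the first periods are shifted at order $\eta/\sigma^4$, or $\eta/\sigma^7$ if the packet is symmetric. After dephasing the shift reaches order $\eta/\sigma^2$, even for packets with zero skewness that are arbitrarily close to a Gaussian.

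---

Ultracold atoms in an optical lattice respond to a constant force with Bloch oscillations [1]. Cladé *et al.* [2] proposed a gravimeter based on this effect, and precise measurements have been made with strontium [3]. With Bose–Einstein condensates (BECs), the damping of the oscillations has also been used to locate zeros of the scattering length [4].

The gravimeter relies on the single-particle period
$$T=\frac{2\pi\hbar}{mgb},\tag{1}$$
where $m$ is the atomic mass and $b$ is the lattice spacing. The derivation of (1) uses the superposition principle, so it does not apply to a BEC. Sacchetti [5] examined this problem numerically. For binomial wavepackets on 30 wells he found that varying the skewness changes the period by about one part in $10^6$. For symmetric packets he found a period linear in the nonlinearity.

A precision measurement, however, follows many oscillations, and over long times the interaction dephases the condensate [6]. The closest earlier work on this regime is by Witthaut *et al.* [7]. They assumed that the populations stay frozen while each phase rotates at its local mean-field energy. For a Gaussian packet they used this assumption and stationary phase to explain the breakdown, revival and phase jumps of the oscillations. The same picture is used in [8,9], and it becomes exact for an infinitely strong force. At finite force it can fail through modulational instability [10]. To our knowledge it has not been proved on the dephasing time scale. The rigorous WKB theory of [11] treats a weakly nonlinear regime, locally in time.

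In this paper we prove the frozen-density picture at finite force and finite density, under an explicit stability condition. We then obtain the period for an arbitrary smooth real profile, from the first oscillation to any fixed multiple of the dephasing time. The insensitivity to shape found in [5] turns out to be an early-time effect. The proof borrows two classical ideas: Grenier's WKB ansatz with a complex amplitude [12], and Krein's use of the antiperiodic problem in the stability theory of periodic Hamiltonian systems [13].

We work in the single-band model, in the adimensional units of [5]. Let $(Sd)_\ell=d_{\ell+1}$. For a smooth periodic function $F(p)=\sum_jF_je^{ijp}$ write $F(P)=\sum_jF_jS^j$. The amplitudes obey
$$i\dot d_\ell=(E(P)d)_\ell+\rho\,\ell\,d_\ell+\eta|d_\ell|^2d_\ell,\qquad \ell\in\mathbb Z,\tag{2}$$
where $\rho>0$ and the band function $E$ is real, smooth and of zero mean. The nearest-neighbor model has $E(p)=-2\cos p$, and [5] takes $\rho=1.103$ and $\eta=-0.03$. The period (1) becomes $T=2\pi/\rho$, and the centroid is $X(t)=\sum_\ell\ell|d_\ell|^2$.

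The initial wavepacket has width $\sigma=1/\epsilon$:
$$d_\ell(0)=\sqrt\epsilon\,f(\epsilon\ell),\qquad n=|f|^2,\qquad \int n\,dx=1,\tag{3}$$
where $f$ is a Schwartz function. We introduce the local nonlinearity $\lambda=\eta\epsilon$ and the slow time $\tau=\eta\epsilon^2t$. Dephasing occurs when $|\tau|$ is of order one. We fix any $\gamma<1/4$ and any $\tau_*>0$, and assume
$$0<|\lambda|\max n\le\gamma\rho,\qquad 0\le t\le t_*=\frac{\tau_*}{|\eta|\epsilon^2}.\tag{4}$$
Thus $\eta$ may be fixed, or may grow in proportion to the width. All statements hold for sufficiently small $\epsilon$. Constants may depend on $E,\rho,f,\gamma,\tau_*$ and on other quantities declared fixed, but not on $\epsilon$, $\eta$ or $t$.

**Theorem 1.** *Assume (4). There is a real function $\chi(x,t)$, uniformly bounded together with each of its $x$-derivatives, such that in the $\ell^2$ norm*
$$d_\ell(t)=\sqrt\epsilon\,f(\epsilon\ell)\,e^{-i[\rho\ell+\lambda n(\epsilon\ell)]t+i\chi(\epsilon\ell,t)}+O(\epsilon).\tag{5}$$
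*Moreover,*
$$X(t)-X(0)=\frac1\rho\Big[E(0)-\int n(x)\,E\big(-\rho t-\tau n'(x)\big)\,dx\Big]+O(\epsilon).\tag{6}$$

For the period we take the nearest-neighbor model and a real $f$, so that $t=0$ is a maximum of $X$. Let $t_a<t_b$ be two local maxima of $X$ that are $j$ oscillations apart, and let $\tau_a,\tau_b$ be the corresponding slow times. The *measured frequency* is $\omega=2\pi j/(t_b-t_a)$, and $(\omega-\rho)/\rho$ is the relative error in $g$ made by using (1). Define
$$Z(\tau)=\int n\,e^{-i\tau n'}dx,\qquad I=\int ff'^3dx,\qquad I_1=\int(3f'^2+ff'')f''^2dx.\tag{7}$$

**Theorem 2.** *Assume (4), with $E(p)=-2\cos p$ and $f$ real.*

*(i) Fix $z_0>0$. If $|Z|\ge z_0$ between $\tau_a$ and $\tau_b$, and $\alpha$ is a continuous argument of $Z$ there, then*
$$\omega=\rho-\eta\epsilon^2\left[\frac{\alpha(\tau_b)-\alpha(\tau_a)}{\tau_b-\tau_a}+\epsilon^2I+O\big(\epsilon(\epsilon+|\tau_b|)^2\big)\right].\tag{8}$$

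*(ii) If $f$ is even, $t_a=0$, and $j$ and $|\eta|$ stay below fixed bounds, then*
$$\omega=\rho-\eta\epsilon^7\left[I_1/\rho+O(\epsilon)\right].\tag{9}$$

The condition on $Z$ only excludes the times at which the oscillation amplitude, $2|Z|/\rho$ by (6), nearly vanishes. Since $\int nn'=0$, we have $\alpha(\tau)=\frac{\tau^3}{6}\int nn'^3+O(\tau^5)$. For $t_a=0$ and small $\tau_b$, formula (8) therefore has leading terms
$$\omega-\rho\simeq-\eta\epsilon^4I-\tfrac16\eta^3\epsilon^6t_b^2\int nn'^3dx.\tag{10}$$
The first term is linear in $\eta$ and very small for a wide packet. The second is cubic in $\eta$, and in general it dominates once $|\lambda|t_b\gg1$. At later times the frequency is set by a single point of the profile.

**Corollary.** *In the setting of Theorem 2, suppose that $n''$ has exactly two zeros $x_1,x_2$, both simple, and that $(n/n'')'$ is integrable near $\pm\infty$. Suppose that the weights $p_i=n(x_i)|n'''(x_i)|^{-1/2}$ are different, and let $x_*$ be the zero with the larger weight. There is $\tau_0$, depending only on $n$, such that for $\tau_0\le|\tau_a|<|\tau_b|\le\tau_*$*
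$$\big|\omega-\rho-\eta\epsilon^2n'(x_*)\big|\le|\eta|\epsilon^2\left(\frac{\pi}{|\tau_b-\tau_a|}+C\epsilon\right).\tag{11}$$

As an example, take $n=(2\pi)^{-1/2}e^{-x^2/2}+\delta\psi$. Choose $\psi\in C_c^\infty$ equal to $1$ near $x=1$, equal to $0$ near $x=-1$, and orthogonal to $1,x,x^2,x^3$. For small $\delta\ne0$ this profile is positive, with unit variance and zero skewness. Its inflection points are $\pm1$, and $x_*=\operatorname{sgn}\delta$. Over a long late window the relative error in $g$ thus approaches, in absolute value,
$$\frac{|\eta|}{\sqrt{2\pi e}\,\rho\,\sigma^2}.$$
For the parameters of [5] this is $6.6\times10^{-3}/\sigma^2$. The size of $\delta$ affects the waiting time $\tau_0$, but not the shift.

These results have a simple interpretation. Atoms at $x$ feel the tilt $\rho+\eta\epsilon^2n'(x)$. The average of this tilt over the cloud is exactly $\rho$, so the early shift is tiny. Later, different parts of the cloud cancel by interference, except near the inflection points, where the local tilt is stationary.

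We now give the proofs. Below, $\|\cdot\|$ is the $\ell^2$ norm and $\langle\cdot,\cdot\rangle$ is antilinear in its first entry. Setting $d_\ell=\sqrt\epsilon\,e^{-i\rho\ell t}y_\ell$ and $E_t=E(P-\rho t)$ gives
$$i\dot y=E_ty+\lambda|y|^2y,\qquad y_\ell(0)=f(\epsilon\ell).\tag{12}$$
This equation is globally well posed in $\ell^2$, because $E_t$ is bounded and $\|y\|$ is conserved. We first construct an approximate solution and then prove that it is stable.

Let $\mathcal B$ be the space of smooth functions of $(x,\tau,\theta)$, with $|\tau|\le\tau_*+1$, that are $2\pi$-periodic in $\theta$ and decrease rapidly in $x$ with all derivatives. The symbol $\mathcal O$ denotes any family bounded in $\mathcal B$ uniformly in $\epsilon$ and $\lambda$. Let $G$ be a real periodic function with $G'=E/\rho$, and put $k=-\tau n'(x)$.

**Lemma 1.** *For every fixed $M$ there are a real phase and an amplitude of the form*
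$$\phi=-\tau n+\epsilon\tau\,\mathcal O,\qquad A=e^{iG(k-\theta)-iG(0)}f+\epsilon\,\mathcal O,\tag{13}$$
*such that $u_\ell(t)=(e^{i\phi/\epsilon}A)(\epsilon\ell,\lambda\epsilon t,\rho t)$ and its residual $R=i\dot u-E_tu-\lambda|u|^2u$ satisfy*
$$\|u(0)-y(0)\|\le C\epsilon^M,\qquad \|R\|\le C|\lambda|\epsilon^M.\tag{14}$$

*Proof.* The unitary operator $W_\theta=e^{iG(P-\theta)}$ satisfies $i\partial_tW_{\rho t}=E_tW_{\rho t}$. We let $S$ act on functions of $x$ as translation by $\epsilon$. If $F_j$ are the Fourier coefficients of $e^{iG}$, then for $B\in\mathcal B$ and real $\phi\in\mathcal B$,
$$\widetilde WB:=e^{-i\phi/\epsilon}W_\theta(e^{i\phi/\epsilon}B)=\sum_jF_je^{-ij\theta}\,e^{ij\int_0^1\phi_x(x+\epsilon js)ds}\,B(x+\epsilon j).$$
The $F_j$ decrease rapidly, while the seminorms of the other factors and of their $\epsilon$-derivatives grow polynomially in $j$. Hence $\widetilde WB$ is a smooth $\mathcal B$-valued function of $\epsilon$, including at $\epsilon=0$. The same holds for $\widetilde W^{-1}B$.

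With $G$ and its derivatives evaluated at $\phi_x-\theta$, Taylor's formula gives
$$\widetilde WB=e^{iG}\Big[B+\epsilon G'B_x+\tfrac\epsilon2(G''+iG'^2)\phi_{xx}B\Big]+O(\epsilon^2).$$
It follows that $|\widetilde WB|^2=|B|^2+\epsilon(G'\partial_x+G''\phi_{xx})|B|^2+O(\epsilon^2)$. For $V\in\mathcal B$ it also follows that $\widetilde W^{-1}(V\widetilde WB)=(V-\epsilon G'V_x)B+O(\epsilon^2)$. Therefore
$$\mathcal N:=\widetilde W^{-1}\big(|\widetilde WB|^2\widetilde WB\big)=|B|^2B+\epsilon\,G''\phi_{xx}|B|^2B+O(\epsilon^2).$$
For $A=\widetilde WB$ the residual is
$$R=W_{\rho t}\,e^{i\phi/\epsilon}\big[i\rho B_\theta+i\lambda\epsilon B_\tau-\lambda\phi_\tau B-\lambda\mathcal N\big].$$

We choose $B=a(x,\tau)+\epsilon\lambda h(x,\tau,\theta)$, where $h$ has zero mean in $\theta$, and $\phi=-\int_0^\tau|a|^2$. The bracket then equals $\epsilon\lambda\mathcal D$, with
$$\mathcal D=ia_\tau+i\rho h_\theta-2\lambda\operatorname{Re}(\bar ah)\,a-G''(\phi_x-\theta)\phi_{xx}|a|^2a-\epsilon Q(\epsilon;a,h).\tag{15}$$
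Insert $a=\sum_{j\le M}\epsilon^ja_j$ and $h=\sum_{j\le M}\epsilon^jh_j$. The remainder $Q$ is smooth in $\epsilon$, and its $j$-th Taylor coefficient $Q_j$ involves only the $a_i,h_i$ with $i\le j$. We cancel the coefficients of $\mathcal D$ in turn, with the convention $Q_{-1}=h_{-1}=0$.

The three middle terms of (15) have zero mean in $\theta$. The mean of the $j$-th coefficient therefore vanishes when $i\partial_\tau a_j$ equals the mean of $Q_{j-1}$. This determines $a_j$ by integration in $\tau$. As initial value we take $f_j-\lambda h_{j-1}(x,0,0)$, where $f_j$ is the $j$-th Taylor coefficient of $W_0^{-1}f$. In particular $a_0=e^{-iG(0)}f$.

The rest of the $j$-th coefficient gives an equation
$$(\partial_\theta-J)h_j=b_j,\qquad Jh=-\frac{2i\lambda}{\rho}\operatorname{Re}(\bar a_0h)\,a_0,$$
where $b_j\in\mathcal B$ is already known and has zero mean. The real-linear map $J$ is independent of $\theta$ and satisfies $J^2=0$. So $h_j=(\partial_\theta^{-1}+J\partial_\theta^{-2})b_j$ is a solution, with $\partial_\theta^{-1}$ the zero-mean primitive.

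No step divides by $\lambda$ or by $f$, so all coefficients are bounded in $\mathcal B$. This gives (13). Both $\mathcal D$ and the initial mismatch are $\epsilon^{M+1}\mathcal O$, and sampling $\mathcal O$ on $\epsilon\mathbb Z$ gives a sequence of norm $O(\epsilon^{-1/2})$. This proves (14). ∎

Let $L=E_t+\lambda|u|^2$, with $M\ge2$. The linearization of (12) around $u$ is
$$i\dot w=Lw+2\lambda ru,\qquad r=\operatorname{Re}(\bar uw).\tag{16}$$
Gronwall's inequality only bounds its growth by $e^{C\tau_*/\epsilon}$. The main step of the proof replaces this by a power of $\epsilon$.

**Lemma 2.** *Every $\ell^2$ solution of (16) satisfies $\|w(t)\|\le C\epsilon^{-1}\|w(t_0)\|$ for $0\le t_0\le t\le t_*$.*

*Proof.* Let $U(s,t)$ be the unitary propagator of $L$, and let $\Gamma=U(t+T,t)$. A subscript $+$ denotes evaluation at $t+T$. We estimate matrices in the submultiplicative norm $\sum_j\sup_\ell|Y_{\ell,\ell+j}|$, which bounds the operator norms on both $\ell^2$ and $\ell^\infty$. In this norm $U(s,t)$ is bounded for $|s-t|\le T$.

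*Step 1: the propagator over one period.* Put $\Phi(s)=\lambda\int_t^s|u|^2$ for $t\le s\le t+T$. By (13),
$$\Phi_{\ell+j}-\Phi_\ell=\lambda\epsilon(s-t)\,j\,n'(\epsilon\ell)+O(|\lambda|\epsilon^2j^2).$$
Hence $e^{i\Phi}U(s,t)$ is generated by
$$e^{i\Phi}E_se^{-i\Phi}=E_s-\lambda\epsilon(s-t)\,n'\,E'(P-\rho s)+O(|\lambda|\epsilon^2).$$
The propagator of $E_s$ is $W_{\rho s}W_{\rho t}^{-1}$. It equals the identity at $s=t+T$. It commutes with $E'(P-\rho s)$, and it commutes with $n'(\epsilon\ell)$ up to $O(\epsilon)$. Integration by parts gives $\int_t^{t+T}(s-t)E'(P-\rho s)\,ds=-TE_t/\rho$. Duhamel's formula therefore yields
$$\Gamma=\Lambda(1-icE_t)+O(|\lambda|\epsilon^2),\qquad \Gamma^{-1}=\Lambda^{-1}(1+icE_t)+O(|\lambda|\epsilon^2).\tag{17}$$
Here $\Lambda=e^{-i\Phi(t+T)}$ is a diagonal phase, and $c_\ell=\lambda\epsilon Tn'(\epsilon\ell)/\rho$ does not depend on $t$. The second formula follows by taking adjoints, since $[E_t,c]$ and $c[E_t,\Lambda^{-1}]$ are $O(|\lambda|\epsilon^2)$.

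By (14), $u_+=\Gamma u+O(|\lambda|\epsilon^2)$ in $\ell^\infty$. In the derivative of $r$ the on-site terms cancel, which leaves
$$\dot r=\operatorname{Re}\big[\overline{(-iE_tu)}\,w+\bar u\,(-iE_tw)\big]+O(|\lambda|\epsilon^2\|w\|).$$
Combining these facts with (17), we obtain in $\ell^2$
$$\begin{aligned}\operatorname{Re}(\bar u_+\Gamma w)&=r+c\dot r+O(|\lambda|\epsilon^2\|w\|),\\ \operatorname{Re}(\bar u\,\Gamma^{-1}w_+)&=r_+-c\dot r_++O(|\lambda|\epsilon^2\|w_+\|).\end{aligned}\tag{18}$$
We shall also use that $\|\dot r\|\le C\|w\|$, and that $\|w\|$ changes by at most a bounded factor over one period.

*Step 2: an almost conserved form.* Define
$$\Omega=-\frac1{2\lambda}\operatorname{Im}\langle\Gamma w,w_+\rangle,\qquad K=\Omega-\langle r,cr_+\rangle.$$
Since $\partial_t[U(0,t)w]=-2i\lambda U(0,t)(ru)$, we have
$$\dot\Omega=\langle r_+,\operatorname{Re}(\bar u_+\Gamma w)\rangle-\langle r,\operatorname{Re}(\bar u\,\Gamma^{-1}w_+)\rangle.$$
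Insert (18). The terms $\langle r,r_+\rangle$ cancel, and the terms containing $c$ add up to the derivative of $\langle r,cr_+\rangle$. Thus
$$|\dot K|\le C|\lambda|\epsilon^2(\|r\|+\|r_+\|)\,\|w\|.\tag{19}$$

*Step 3: positivity.* Let $D(t)=\int_t^{t+T}\|r\|^2ds$. For fixed $t$ put $v(s)=\int_t^sU(t,s')(ru)(s')\,ds'$, so that $U(t,s)w(s)=w(t)-2i\lambda v(s)$. Then
$$\Omega=\int_t^{t+T}\operatorname{Re}\langle w(t),\dot v\rangle\,ds=D+2\lambda\int_t^{t+T}\operatorname{Im}\langle v,\dot v\rangle\,ds.$$
The last integral is unchanged if $v$ is replaced by $v-\frac12v(t+T)$. This function takes opposite values at the two endpoints, so its frequencies are odd multiples of $\pi/T$. Its $L^2$ norm is therefore at most $T/\pi$ times that of $\dot v$. Since $\|\dot v\|\le\|u\|_\infty\|r\|$, we get
$$|\Omega-D|\le\frac{2|\lambda|T}{\pi}\sup_s\|u(s)\|_\infty^2\,D\le(4\gamma+C\epsilon)\,D.\tag{20}$$
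Because $\gamma<1/4$, the form $\Omega$ is comparable to $D$.

*Step 4: conclusion.* For $t\le s\le t+T$,
$$\|r(s)\|^2\le D/T+2\int_t^{t+T}\|r\|\,\|\dot r\|\le CD^{1/2}\|w(t)\|.$$
Hence $|\langle r,cr_+\rangle|\le C\epsilon D^{1/2}\|w\|$. By (20) and Young's inequality, if $C_1$ is a large enough constant, then $H=K+C_1\epsilon^2\|w\|^2$ is comparable to $D+\epsilon^2\|w\|^2$.

Equation (16) gives $|\partial_t\|w\|^2|\le C|\lambda|\,\|r\|\,\|w\|$, so $\dot H$ also obeys the bound (19). Integrating over one period, we find
$$H(t+T)-H(t)\le C|\lambda|\epsilon\,[H(t)+H(t+T)].$$
There are $O(1/(|\lambda|\epsilon))$ periods before $t_*$. Iteration therefore gives $\epsilon^2\|w(t)\|^2\le CH(t_0)\le C\|w(t_0)\|^2$. ∎

*Proof of Theorem 1.* Take $M\ge5$. The difference $w=y-u$ solves (16) with the additional term $\lambda[2rw+|w|^2(u+w)]-R$. We use $\|w\|_\infty\le\|w\|$, Duhamel's formula, Lemma 2 and $|\lambda|t_*=\tau_*/\epsilon$. As long as $\|w\|\le1$, they give
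$$\|w(t)\|\le C\epsilon^{-2}\Big(\epsilon^M+\sup_{s\le t}\|w(s)\|^2\Big).$$
A continuity argument then shows that
$$\|y(t)-u(t)\|\le C\epsilon^{M-2}\qquad\text{for }0\le t\le t_*.\tag{21}$$
So the expansion of Lemma 1 is valid to every order, and (5) follows from (13).

Since $[\ell,E(P)]$ is bounded, $\sum_\ell\ell^2|d_\ell|^2$ stays finite, and the energy
$$\rho X+\epsilon\langle y,E_ty\rangle+\tfrac12\lambda\epsilon\sum_\ell|y_\ell|^4$$
is conserved. By (13) and (21), its last two terms equal $\int nE(k-\rho t)\,dx$ and $\frac\lambda2\int n^2dx$, up to $O(\epsilon)$. This proves (6). ∎

*Proof of Theorem 2.* Write $(\nabla y)_\ell=y_{\ell+1}-y_\ell$ and $\kappa=\epsilon\sum_\ell\bar y_\ell y_{\ell+1}$, and let $\kappa_\tau=\dot\kappa/(\lambda\epsilon)$. Direct differentiation gives
$$\dot X=2\operatorname{Im}(e^{-i\rho t}\kappa),\qquad \kappa_\tau=-i\sum_\ell(\nabla|y|^2)_\ell\,\bar y_\ell y_{\ell+1}.\tag{22}$$
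We have $2\operatorname{Re}\bar y_\ell y_{\ell+1}=|y_\ell|^2+|y_{\ell+1}|^2-|(\nabla y)_\ell|^2$. The first two terms contribute a telescoping sum to (22), so
$$\operatorname{Im}\kappa_\tau=\tfrac12\sum_\ell(\nabla|y|^2)_\ell\,|(\nabla y)_\ell|^2.\tag{23}$$

(i) By (21) we may replace $y$ by $u$ in these sums. By Poisson summation we may then replace the sums by integrals. Both errors can be made $O(\epsilon^3)$. From (13) we get $\kappa=Z+O(\epsilon)$ and $\kappa_\tau=Z'+O(\epsilon)$.

Put $\nu=\epsilon+|\tau|$. By (13), $\nabla u$ is a unimodular factor times $(e^{ik}-1)f+\epsilon f'+O(\epsilon\nu)$. Hence, with remainders rapidly decreasing in $x$,
$$|\nabla u|^2=2(1-\cos k)n+\epsilon^2f'^2+O(\epsilon\nu^2),\qquad \nabla|u|^2=\epsilon n'+O(\epsilon^2).$$
Since $\operatorname{Im}Z'=\int nn'(1-\cos k)\,dx$, formula (23) becomes
$$\operatorname{Im}\kappa_\tau=\operatorname{Im}Z'+\epsilon^2I+O(\epsilon\nu^2).$$
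As $\kappa(0)$ is real, integration gives $\operatorname{Im}\kappa=\operatorname{Im}Z+O(\epsilon\nu^2)$. Both $\operatorname{Im}\kappa_\tau$ and $\operatorname{Im}\kappa$ are $O(\nu^2)$.

Where $|Z|\ge z_0$, the phase $\vartheta=\arg\kappa$ therefore satisfies
$$\vartheta_\tau=\frac{\operatorname{Re}\kappa\operatorname{Im}\kappa_\tau-\operatorname{Im}\kappa\operatorname{Re}\kappa_\tau}{|\kappa|^2}=\alpha'+\epsilon^2I+O(\epsilon\nu^2).\tag{24}$$
Here we used $\operatorname{Re}Z/|Z|^2=1+O(\tau^2)$. In particular $\rho t-\vartheta$ is strictly increasing. By (22), the maxima of $X$ are exactly the times at which $\rho t-\vartheta\in2\pi\mathbb Z$. Thus
$$\omega=\rho-\frac{\vartheta(t_b)-\vartheta(t_a)}{t_b-t_a},\tag{25}$$
and (8) follows by integrating (24).

(ii) Now $t$ is bounded and $\lambda=O(\epsilon)$. Solve (12) on the real line, with $P=-i\epsilon\partial_x$ and initial value $f$. The solution is bounded in every Sobolev space $H^s$, because the linear flow is unitary there and $H^s$ is an algebra for $s\ge1$. Its samples on $\epsilon\mathbb Z$ are the $y_\ell$. A time-dependent phase and translation turn it into the solution $Y$ of
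$$i\dot Y=2\cos(\rho t)(1-\cos P)Y+2\sin(\rho t)(P-\sin P)Y+\lambda|Y|^2Y,\qquad Y(0)=f.$$
Let $Y_e$ solve the same problem without the middle term. Then $Y_e$ is even. Since $P-\sin P=\frac i6\epsilon^3\partial_x^3+O(\epsilon^5)$ on smooth functions, Duhamel's formula and Gronwall's inequality give, in every $H^s$,
$$Y_e=f+O(\epsilon),\qquad Y-Y_e=\frac{\epsilon^3}{3\rho}(1-\cos\rho t)\,f'''+O(\epsilon^4).$$

By Poisson summation, (23) equals $\epsilon^2\mathcal I_\epsilon(Y)+O(\epsilon^6)$. Here $\mathcal I_\epsilon(Y)=\frac12\int(\partial_\epsilon|Y|^2)\,|\partial_\epsilon Y|^2dx$, and $\partial_\epsilon Y(x)=[Y(x+\epsilon/2)-Y(x-\epsilon/2)]/\epsilon$. This quartic form is uniformly bounded on $H^2$ and vanishes on even functions. Up to $O(\epsilon)$, its derivative at $Y_e$ in the direction $f'''$ is
$$\int(f'^3f'''+3ff'^2f'''')\,dx=3I_1.$$
Hence $\operatorname{Im}\kappa_\tau=\epsilon^5[(1-\cos\rho t)I_1/\rho+O(\epsilon)]$. We also have $\kappa=1+O(\epsilon)$ and, by (i), $t_b=jT+O(\epsilon)$. Integrating and using (25) proves (9). ∎

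*Proof of the Corollary.* We apply stationary phase near $x_1$ and $x_2$, and integrate by parts once elsewhere. This gives
$$Z(\tau)=\sqrt{2\pi/|\tau|}\,\sum_{i=1,2}p_i\,e^{-i\tau n'(x_i)-i\frac\pi4\operatorname{sgn}(\tau n'''(x_i))}+O(1/|\tau|).$$
For $|\tau|\ge\tau_0$, the term from $x_*$ is strictly larger in modulus than the sum of the other term and the remainder. So $Z\neq0$, and $\alpha(\tau)+\tau n'(x_*)$ varies by less than $\pi$ on each of the two half-lines. Now apply (8). ∎

The constant $1/4$ in (4) is the optimal band-independent threshold for linear stability. To see this, take a spatially uniform solution $u$ of (12) with $\lambda|u|^2=\mu>\rho/4$. Choose $q$ with $q/2\pi$ irrational, and the band
$$E(p)=\rho\sum_{j=1}^{j_0}\frac{\cos jp}{\cos jq-1}.$$
Equation (16) has solutions $w_\ell=u\,\zeta(t)\cos(q\ell-\beta(t))$, where $2\dot\beta=E(q-\rho t)-E(-q-\rho t)$ and
$$i\dot\zeta=\Delta\zeta+2\mu\operatorname{Re}\zeta,\qquad \Delta(t)=\rho\sum_{j=1}^{j_0}\cos j\rho t.$$
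The function $\xi=e^{i\int_0^t\Delta}\zeta$ obeys $i\dot\xi=\mu(\xi+e^{2i\int_0^t\Delta}\bar\xi)$. As $j_0\to\infty$, the coefficient $e^{2i\int_0^t\Delta}$ converges boundedly to $-e^{-i\rho t}$ on $(0,T)$, so the monodromy matrices converge. The limiting equation is autonomous in the variable $e^{i\rho t/2}\xi$, and its Floquet multipliers are $-\exp[\pm T\sqrt{\rho(\mu-\rho/4)}]$. The uniform state is therefore exponentially unstable for large $j_0$. For $\mu<-\rho/4$ one replaces $E$ by $-E$. For the cosine band at weak tilt, the numerically determined boundary is near $\mu=\rho/3$ [10].

We finally return to the measurement of the scattering length, which is proportional to $\eta$. Formula (9) proves, at leading order, the linear law conjectured in [5], and identifies its coefficient. For a Gaussian density of unit variance, $I_1=-1/(64\sqrt\pi)$, so the period changes by
$$-\frac{\eta\,T}{64\sqrt\pi\,\rho^2\sigma^7}$$
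to leading order. A symmetric binomial packet on $N$ wells is nearly Gaussian, with $\sigma^2\simeq N/8$. The slopes reported in [5] for $N=20$ and $N=30$ are indeed negative, and their ratio $4.14$ is close to $(3/2)^{7/2}=4.13$. Their magnitude, however, is about 13 times smaller than this leading term, and we have not accounted for that factor. Those packets have $\sigma<2$, and we have not computed the constants in our remainders.

For wide packets the amplitude $2|Z(\eta\epsilon^2t)|/\rho$ is a much more sensitive probe than the period. It changes at order one, and once the density profile is known it determines $|\eta|$ with no calibration constant. Theorem 1 thus gives a rigorous basis, within the model (2), for dephasing measurements such as [4].

In conclusion, a wide smooth condensate whose peak mean-field energy is below $mgb/4$ keeps its density profile for any fixed number of dephasing times. In the nearest-neighbor model its measured frequency is given by (8). Formula (1) is very accurate during the first oscillations, as observed in [5]. For measurements that extend beyond the dephasing time, the bias in $g$ can be larger by a factor of order $\sigma^2$, and reducing the skewness of the packet does not remove it.
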